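# Klarner's constant is less than 4.28

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the growth constant of polyominoes satisfies $\lambda<4.2799$, improving the bound $4.5238$ of Bui and the current record $4.29569$. We cut a polyomino into narrow pieces and count the pieces on a twisted cylinder. This turns a published computation, made to bound $\lambda$ from below, into an upper bound. Given that computation and the published polyomino counts, the proof can be checked with a pocket calculator. We also show that the twisted-cylinder growth constants satisfy $\lambda-\lambda_W=O(\log W/W)$.

## 1. Introduction

A *polyomino* is a finite, nonempty, edge-connected set of cells of $\mathbb Z^2$. Let $A(n)$ count the polyominoes with $n$ cells up to translation. Klarner [11] proved that $\lambda=\lim A(n)^{1/n}$ exists. It is estimated to be about $4.06$, and $\lambda>4.0025$ is known [4]. The successive upper bounds are as follows.

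| Bound | Source | Method |
|---|---|---|
| 6.75 | Eden [7] | tree encoding |
| 4.649551 | Klarner and Rivest [12] | millions of "twigs" |
| 4.5252 | Barequet and Shalah [5] | trillions of twigs |
| 4.5238 | Bui [6] | recurrences for 17 neighborhood types |
| 4.29569 | Huang et al. [9, §A.8] | recurrences for 1,186 neighborhood types |

Our main result improves the last of these.

**Theorem 1.** $\displaystyle \lambda\le \frac{200}{49}\Big(\frac{36}{11}\Big)^{1/25}<4.2799.$

The *twisted cylinder of width $W$* [3] is the graph on $\mathbb Z$ in which two integers are adjacent if they differ by $1$ or $W$. Let $\lambda_W$ be the growth constant of its finite connected subsets, counted up to translation. It is known that $\lambda_W\le\lambda$ [3] and that $\lambda_W\to\lambda$ [1]. Our method gives an explicit rate.

**Theorem 2.** For every $W\ge4$,
$$\lambda\le\lambda_W\cdot\frac{W}{W-1}\,(28W)^{1/(W-2)}.$$
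In particular, $\lambda-\lambda_W=O(\log W/W)$.

### Results used

Theorem 1 uses two computer results from the literature, which we have not recomputed. Theorem 2 uses neither.

**(F1)** The values $A(n)$ for $n\le72$. See [10] for $n\le56$, [2] for $n\le70$, and [14] for $n=71,72$; the sequence is A001168 in the OEIS. In this table the ratios $A(n+1)/A(n)$ are increasing.

**(F2)** $\lambda_{27}\le4.003$. Barequet, Rote and Shalah [4] computed $\lambda_{27}$ by a power iteration that bounds it from both sides, obtaining $4.00253<\lambda_{27}<4.00255$. Their application used the lower estimate, while ours uses the upper one. We have weakened it to leave ample room for floating-point error. The remark in Section 6 shows that even $\lambda_{27}\le4.01$ suffices to improve the record.

### Outline and credit

Sections 2 and 3 reduce the problem to a weighted count of polyominoes of bounded width with a marked vertical run in the first column. Section 4 bounds the count without the mark, and Section 5 accounts for the mark.

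Several ingredients are familiar. Encoding by an exploration tree goes back to [7, 12], and certifying convolution inequalities by a supersolution follows [6]. Averaging over the offsets of a family of cuts is the shifting technique [8]. Renewal sequences were applied to lattice animals in [13].

## 2. Ladders

A *bar* of a polyomino is a maximal vertical run of its cells. A *rung* is a pair of horizontally adjacent cells. Two bars *touch* if a rung joins them.

A *ladder* is a polyomino contained in two given adjacent columns, with one distinguished bar called its *base*. The other bars are its *children*. When counting ladders with a base of length $a$, we take the columns to be $0,1$ and the base to be $\{0\}\times[1,a]$.

Let $\nu(\Gamma)$ and $\kappa(\Gamma)$ be the numbers of rungs and children of a ladder $\Gamma$. Connectivity gives $\nu\ge\kappa$, with strict inequality if some two bars are joined by two rungs.

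Fix parameters $0<\rho\le1$ and $0<X\le Y$. Define
$$V_0=V_1=1,\qquad V_{j+1}=V_j+XV_{j-1},\qquad K_b=\sum_{r=1}^{b}V_{b-r}V_{r-1},$$
$$u_1=Y+\tfrac12,\qquad u_a=V_{a+1}+\rho(Y-X)V_{a-2}-\tfrac12\quad(a\ge2).$$
Since $V_j$ is nondecreasing and at least $1$,
$$V_{|i-j|}\le V_iV_j\qquad(i,j\ge0).\tag{1}$$

**Lemma 3.** Suppose that numbers $T_b\ge0$ satisfy
$$\sum_{b\ge1}T_bV_{b-1}\le X,\qquad \sum_{b\ge1}T_bK_b\le Y.\tag{2}$$
Then, summing over the ladders with a base of length $a$,
$$\sum_\Gamma\rho^{\nu(\Gamma)-\kappa(\Gamma)}\prod_{C\text{ child of }\Gamma}T_{|C|}\le u_a+\tfrac12 .$$

*Proof.* For $j\ge1$, let $N_j$ be the sum of $\prod T_{|C|}$ over the ladders with base $\{0\}\times[1,j]$ whose children all lie in rows $\ge2$. Then $N_1=1$. Put $N_0=1$. We first show that $N_j\le V_j$.

Consider a ladder counted by $N_{j+1}$, where $j\ge1$. If the cell $(1,2)$ is empty, deleting the lowest cell of the base and shifting down gives a ladder counted by $N_j$.

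Otherwise $(1,2)$ is the lowest cell of a child of some length $b$. This child ends in row $b+1$, the base ends in row $j+1$, and all other children lie in rows $\ge\min(j,b)+3$. If $j=b$, there are no other children, by connectivity. If $j\ne b$, one of the two bars protrudes above the other by $|j-b|$ cells. These cells and the other children form a ladder counted by $N_{|j-b|}$, up to translation and reflection. Hence
$$N_{j+1}\le N_j+\sum_bT_bN_{|j-b|}.$$
On the other hand, (1) and (2) give
$$V_j+\sum_bT_bV_{|j-b|}\le V_j+V_{j-1}\sum_bT_bV_{b-1}\le V_{j+1}.$$
Restrict to ladders with at most $m$ children, and induct first on $m$ and then on $j$. Letting $m\to\infty$ gives $N_j\le V_j$.

Now consider any ladder with base $\{0\}\times[1,a]$. The cell $(0,0)$ is empty. If $(1,1)$ is also empty, all children lie in rows $\ge2$, so these ladders contribute at most $V_a$.

Otherwise $(1,1)$ lies in a child of some length $b$, whose top row $r$ satisfies $1\le r\le b$. As before, the other children above contribute at most $V_{|a-r|}$, and those below contribute at most $V_{b-r}$. If $a,r\ge2$, there is an additional factor $\rho$.

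For $a=1$, the total is at most $1+\sum_bT_bK_b\le1+Y=u_1+\frac12$.

For $a,r\ge2$, (1) gives $V_{|a-r|}\le V_{a-2}V_{r-2}\le V_{a-2}V_{r-1}$. So for $a\ge2$ the total is at most
$$\begin{aligned}
&V_a+\sum_bT_b\big[V_{a-1}V_{b-1}+\rho V_{a-2}(K_b-V_{b-1})\big]\\
&\qquad\le V_a+(V_{a-1}-\rho V_{a-2})X+\rho V_{a-2}Y=u_a+\tfrac12 .\qquad\blacksquare
\end{aligned}$$

## 3. Cutting a polyomino into narrow pieces

The *width* of a polyomino is the number of columns it meets, and its *first column* is the leftmost of these. Let $\mathcal Q_L$ be the set of polyominoes of width at most $L$, up to translation. Given $L$ and $z>0$, put
$$h_b=\sum_{Q\in\mathcal Q_L}z^{|Q|}\cdot\#\{\text{bars of length $b$ in the first column of }Q\}.$$

**Proposition 4.** Let $L\ge2$ and $z,\eta>0$. Suppose that $\sum_{Q\in\mathcal Q_L}z^{|Q|}<\infty$, that the sequence $\eta^bu_b$ is bounded, and that
$$T_b=\rho^2\eta^bu_b\,(h_b+z^b)$$
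satisfies (2). Then $\lambda\le z^{-1}(\rho\eta)^{-1/L}$.

*Proof.* **Step 1: a tree of bars.** Place a polyomino $P$ so that its first column is column $0$. We explore its bars. Each discovered bar *faces* left or right, and its *front* is the vertical grid line bounding its column on that side. Initially only the *root* $R$, the lowest bar in column $0$, is discovered. It faces right.

Process the discovered bars one at a time, by any fixed rule. To process $B$, consider $B$ together with the undiscovered bars in the two columns adjacent to its front. Let $\Gamma(B)$ be the connected component containing $B$. This is a ladder with base $B$. Its children become discovered and are called the children of $B$. Each of them faces away from the front of $B$.

Every bar is eventually discovered. Otherwise some bar $B'$ that is never discovered touches a discovered bar $C$. If $B'$ lies across the front of $C$, it would have been discovered when $C$ was processed. If it lies on the other side, then $C\ne R$, and $B'$ would have belonged to the ladder in which $C$ was discovered.

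Thus the bars form a rooted tree. Two different ladders $\Gamma(B)$ share at most one bar, so they share no rung.

**Step 2: weights.** Let $\theta(B)=\frac12$ if $B$ has no children, and $\theta(B)=1$ otherwise. Define
$$\omega(B)=\frac{\theta(B)}{u_{|B|}}\,\rho^{\nu(\Gamma(B))}\prod_{C\text{ child of }B}\frac{\rho\,\eta^{|C|}u_{|C|}}{\theta(C)} .$$

Suppose $P$ has $n$ cells, $e_h$ horizontally adjacent pairs and $e_v$ vertically adjacent pairs. Then it has $n-e_v$ bars. Call $P$ *good* if $e_h\le e_v$. By reflection in a diagonal, at least $A(n)/2$ polyominoes of size $n$ are good.

In the product of all the weights, the factors $u$ and $\theta$ cancel except at the root. The exponent of $\rho$ is at most $e_h+n-e_v$. So for good $P$,
$$\prod_B\omega(B)\ge\frac{\theta(R)}{u_{|R|}}\rho^n\eta^{n-|R|}\ge c\,(\rho\eta)^n,\qquad c=\inf_a\frac1{2\eta^au_a}>0.\tag{3}$$

**Step 3: walls.** Fix $j\in\mathbb Z/L\mathbb Z$. The line between columns $x$ and $x+1$ is a *wall* if $x\equiv j\pmod L$. A bar is *cut* if its front is a wall. Put
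$$\Omega(P,j)=\prod_{B\text{ cut}}\omega(B).$$
Each bar is cut for exactly one $j$. By (3), every good $P$ of size $n$ satisfies
$$\max_j\Omega(P,j)\ge c^{1/L}(\rho\eta)^{n/L}.\tag{4}$$

Delete the tree edges from each cut bar to its children. The union of the bars in a remaining component is a *piece*. A piece is built from its initial bar by successively attaching ladders that cross no wall. It is therefore a polyomino lying between two consecutive walls, and it belongs to $\mathcal Q_L$. We need three observations.

1. A child $C$ of a cut bar is adjacent to a wall and faces away from it. Hence $C$ lies in the first column of its piece, after a reflection if $C$ faces left.
2. Since $L\ge2$, such a child $C$ is not cut. So $\theta(C)=\frac12$ exactly when its piece is $C$ alone.
3. Any bar of a piece other than the initial bar faces away from a line that is not a wall. It is therefore cut exactly when its column is adjacent to a wall, and it then faces that wall.

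Thus the piece of $C$, with $C$ marked, determines $\theta(C)$, the cut bars of the piece, and their directions. Likewise, the root piece and $j$ determine the cut bars of the root piece and their directions.

**Step 4: counting.** Define a *branch* at a cut bar $B$ recursively. It consists of a ladder with base $B$, a marked piece for each child of that ladder, and a branch at each cut bar of those pieces. Its weight is the product of $\omega(B)$, the factors $z^{|Q|}$ for these pieces $Q$, and the weights of the sub-branches. We allow all finite objects of this form, whether or not their parts overlap in the plane.

We claim that the branches at any cut bar have total weight at most $1$. It suffices to prove this for branches of bounded depth, which we do by induction on the depth.

By the induction hypothesis, summing over sub-branches contributes factors of at most $1$. By observations 1 and 2, the sum of $z^{|Q|}/\theta(C)$ over the marked pieces of a child $C$ of length $b$ is at most $h_b+z^b$. So for $|B|=a$ the total weight is at most
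$$\frac1{u_a}\Big(\frac12+\sum_{\Gamma:\ \kappa(\Gamma)\ge1}\rho^{\nu(\Gamma)-\kappa(\Gamma)}\prod_{C}T_{|C|}\Big).$$
This is at most $1$ by Lemma 3, in which the ladder without children contributes $1$. The claim follows.

A pair $(P,j)$ is determined by $j$, the root piece, and the branches at the cut bars of the root piece. Therefore
$$\sum_{P,j}z^{|P|}\,\Omega(P,j)\le L\sum_{Q\in\mathcal Q_L}z^{|Q|}<\infty .$$
By (4), the sequence $A(n)z^n(\rho\eta)^{n/L}$ is bounded. Taking $n$-th roots finishes the proof. $\blacksquare$

## 4. The total weight of narrow polyominoes

Let $W\ge4$ and $\pi(x,y)=x+Wy$. Let $\mathcal S$ be the family of sets $\pi(Q)\subset\mathbb Z$, up to translation, where $Q$ ranges over the polyominoes on which $\pi$ is injective. Let $m_n$ count the members of $\mathcal S$ of size $n$, and put $m_0=1$. Clearly $m_n\le A(n)$ for $n\ge1$.

**Lemma 5.**

(a) The map $Q\mapsto\pi(Q)$ is a size-preserving injection from $\mathcal Q_{W-1}$ to $\mathcal S$.

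(b) There is a series $I(x)=\sum_{n\ge1}I_nx^n$ with $I_n\ge0$ such that
$$\sum_{n\ge0}m_nx^n=\frac1{1-I(x)}\qquad\text{and}\qquad I(1/\lambda_W)\le1.$$

*Proof.* (a) Two cells of $Q\in\mathcal Q_{W-1}$ differ horizontally by at most $W-2$, so $\pi$ is injective on $Q$. For the same reason, two images differ by $1$ exactly when the cells are horizontal neighbors, and by $W$ exactly when they are vertical neighbors. Since $Q$ is connected, $\pi(Q)$ determines $Q$ up to translation.

(b) Write $S*S'$ for the union of $S$ with the translate of $S'$ whose minimum is $\max S+W$. If $S,S'\in\mathcal S$, then $S*S'\in\mathcal S$: place the cell corresponding to $\min S'$ directly above the cell corresponding to $\max S$.

Conversely, suppose $S*S'=\pi(Q)$ with $\pi$ injective on the polyomino $Q$. Only one edge of the cylinder joins the two parts, so exactly one edge of $Q$ joins their preimages. Both preimages are therefore connected, and $S,S'\in\mathcal S$.

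Cutting at all gaps of length $W$ thus factors each member of $\mathcal S$ uniquely into members with no such gap. Let $I_n$ count the latter. This gives the identity.

Members of $\mathcal S$ are connected in the cylinder, so $\sum m_nx^n$ converges for $0<x<1/\lambda_W$. Hence $I(x)<1$ there, and $I(1/\lambda_W)\le1$ by monotone convergence. $\blacksquare$

From here through Section 6 we fix
$$W=27,\qquad L=25,\qquad z=0.245=\frac{49}{200},\qquad Z=\sum_{Q\in\mathcal Q_{26}}z^{|Q|}.$$

**Lemma 6.** $Z<1.846$.

*Proof.* Put $\mu=4.003$ and $s=\mu z=0.980735$. Put $\alpha_0=1$ and $\alpha_n=A(n)z^n$ for $n\ge1$. By (F2) and Lemma 5, the numbers
$$r_n=1-\sum_{i\le n}I_i\mu^{-i}$$
are nonnegative. Their generating function is $(1-I(t/\mu))/(1-t)$. Multiplying it by $\sum m_n(t/\mu)^n$ gives $1/(1-t)$, and so
$$s^n=\sum_{k=0}^nr_ks^k\,m_{n-k}z^{n-k}\le\sum_{k=0}^nr_ks^k\alpha_{n-k}.\tag{5}$$

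Suppose $w_0,\dots,w_{72}\ge0$ satisfy
$$c_j:=\sum_{i=0}^jw_i\alpha_{j-i}\le1\qquad(0\le j\le72).\tag{6}$$
Multiply (5) by $w_{72-n}$ and sum over $n\le72$. This gives
$$\sum_{j=0}^{72}w_js^{72-j}\le\sum_{k=0}^{72}r_ks^kc_{72-k}\le\sum_{k\ge0}r_ks^k=\frac{1-I(z)}{1-s}.\tag{7}$$

Take $w_0=1$, and $w_j=y_i$ on the block $8i-7\le j\le8i$, with $y_i$ as in the table below. Put $B_i=\alpha_{8i-8}+\dots+\alpha_{8i-1}$, so that
$$c_{8i}=\alpha_{8i}+\sum_{t=1}^iy_tB_{i+1-t}.$$
The last three columns are upper bounds computed from (F1).

| $i$ | $y_i$ | $\alpha_{8i}$ | $B_i$ | $c_{8i}$ |
|---|---|---|---|---|
| 1 | .579 | .0354 | 1.6644 | .9991 |
| 2 | .518 | .0177 | .2057 | .9990 |
| 3 | .489 | .0115 | .1163 | .9993 |
| 4 | .471 | .0084 | .0797 | .9994 |
| 5 | .458 | .0065 | .0596 | .9984 |
| 6 | .449 | .0052 | .0470 | .9986 |
| 7 | .442 | .0043 | .0383 | .9988 |
| 8 | .436 | .0037 | .0320 | .9985 |
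| 9 | .432 | .0032 | .0272 | .9996 |

Together with $c_0=1$, this verifies (6) at multiples of $8$. For the other indices, note that
$$\frac{c_j-c_{j-1}}{\alpha_j}=1-\sum_{t=1}^j(w_{t-1}-w_t)\frac{\alpha_{j-t}}{\alpha_j}.$$
On the $i$-th block, the nonzero terms of the sum are those with $t\in\{1,9,\dots,8i-7\}$, and their coefficients $w_{t-1}-w_t$ are positive. By (F1), each ratio $\alpha_{j-t}/\alpha_j$ is nonincreasing in $j$. So within a block, $c_j-c_{j-1}$ can change sign only from negative to positive. Hence $c_j\le\max(c_{8i-8},c_{8i})\le1$, which proves (6).

With $\sigma=s^8=0.855881\ldots$, inequality (7) gives
$$1-I(z)\ge(1-s)\sigma^9+(1-\sigma)\sum_{i=1}^9y_i\sigma^{9-i}>0.0047+0.3467=0.3514 .$$
By Lemma 5, $1+Z\le1/(1-I(z))<2.846$. $\blacksquare$

## 5. The first column

We now bound weighted sums of the $h_b$ in terms of $Z$. The idea is that a polyomino with a large first column has many extensions by one more column, and these extensions are also counted by $Z$.

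Define two functions on the positive integers:

| | $b=1$ | $b=2$ | $b=3$ | $b=4$ | $b\ge5$ |
|---|---|---|---|---|---|
| $\psi_1(b)$ | 1 | .653 | .819 | .818 | .904 |
| $\psi_2(b)$ | 1 | 1.306 | 2.105 | 2.781 | $.339(2b+1)$ |

Both satisfy $\psi(b)\le1+0.7(b-1)$.

**Lemma 7.**
$$\sum_b(h_b+z^b)\psi_1(b)\le1.357\,Z-0.0647,\qquad \sum_b(h_b+z^b)\psi_2(b)\le1.701\,Z-0.024 .$$

*Proof.* The *profile* of a polyomino is the list $\mathbf a=(a_1,\dots,a_k)$ of the lengths of the bars in its first column, from bottom to top. Put
$$\ell=\sum_i a_i,\qquad e=\ell-k,\qquad p=\binom\ell2-e.$$
Thus $p$ counts the nonadjacent pairs of cells in the first column.

**Extensions.** An *extension* of $Q$ is a polyomino obtained by adding a nonempty set of cells in the column immediately to the left of $Q$. An extension determines $Q$.

A single new bar of length $1$ can be attached in $\ell$ positions. One of length $2$ can be attached in $\ell+k$ positions, and each further unit of length adds at least one position. So at least $b+\min(b,2)(k-1)+e$ extensions have profile $(b)$.

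At least $p$ extensions have profile $(a,b)$. Indeed, choose two nonadjacent cells of the first column. Put the top of the lower new bar beside the lower cell, and the bottom of the upper new bar beside the upper cell.

Consequently, every nonnegative function $f$ of the profile satisfies
$$\sum_{Q'\text{ extends }Q}z^{|Q'|-|Q|}f(Q')\ge S_0(f)+S_1(f)(k-1)+S_2(f)\,e+S_3(f)\,p,\tag{8}$$
where
$$\begin{aligned}
S_0(f)&=\sum_b bz^bf(b),& S_1(f)&=\sum_b\min(b,2)z^bf(b),\\
S_2(f)&=\sum_bz^bf(b),& S_3(f)&=\sum_{a,b}z^{a+b}f(a,b).
\end{aligned}$$

**Certificates.** For $\psi=\psi_1$ or $\psi_2$, take the following constants.

| | $C$ | $g_0$ | $g_1$ | $g_2$ | $g_3$ |
|---|---|---|---|---|---|
| $\psi_1$ | 1.357 | .565 | .505 | .365 | .107 |
| $\psi_2$ | 1.701 | .513 | .490 | .393 | .090 |

Define three functions of the profile:
$$F=\sum_i\psi(a_i),\qquad G=g_0+g_1(k-1)+g_2e+g_3p,\qquad \beta=C+G-F.$$
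Write $D=C+g_0$ and $\xi=z/(1-z)=49/151$. We verify three properties.

*(i) $\beta\ge0$ on all profiles.* Since $F\le k+0.7e$,
$$\beta\ge\Big[D-1-(1-g_1)(\ell-1)+g_3\binom\ell2\Big]+(0.3-g_1+g_2-g_3)\,e .$$
The coefficient of $e$ is $0.053$ for $\psi_1$ and $0.113$ for $\psi_2$. The bracket is a convex quadratic in $\ell$. Its minimum over the integers is $0.012$ (at $\ell=5$) for $\psi_1$, and $0.014$ (at $\ell=6$) for $\psi_2$.

*(ii) $S_i(C)\ge g_i$ for the constant function $C$.* The four sums are $C\xi(1+\xi)$, $C(2\xi-z)$, $C\xi$ and $C\xi^2$. For $C\ge1.357$ they exceed $0.58$, $0.54$, $0.44$ and $0.14$, respectively.

*(iii) $S_i(\beta)\ge g_i$.* Put $\Phi_0=\sum_bz^b\psi(b)$ and $\Phi_1=\sum_bbz^b\psi(b)$. For one bar, $p=\binom e2$, and for two bars, $p=1+e+\binom e2$. Using $\sum_bz^b\binom{b-1}j=\xi^{j+1}$, we obtain
$$\begin{aligned}
S_0(\beta)&=(1+\xi)(D\xi+2g_2\xi^2+3g_3\xi^3)-\Phi_1,\\
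S_2(\beta)&=D\xi+g_2\xi^2+g_3\xi^3-\Phi_0,\\
S_1(\beta)&=2S_2(\beta)-z(D-1),\\
S_3(\beta)&=\xi^2\big[D+g_1+2\xi g_2+(1+2\xi+3\xi^2)g_3\big]-2\xi\Phi_0 .
\end{aligned}$$
The values, each to within $10^{-5}$, are as follows, and they prove (iii).

| | $\Phi_0$ | $\Phi_1$ | $S_0(\beta)$ | $S_1(\beta)$ | $S_2(\beta)$ | $S_3(\beta)$ |
|---|---|---|---|---|---|---|
| $\psi_1$ | .30024 | .37694 | .56549 | .50519 | .36554 | .10779 |
| $\psi_2$ | .36899 | .55966 | .51378 | .49042 | .39392 | .09074 |

**Summation.** Apply (8) with $f=\beta$ when $Q$ has width at most $24$, and with $f=C$ when $Q$ has width $25$. In both cases the right side is at least $G(Q)$. Multiply by $z^{|Q|}$ and sum over $\mathcal Q_{25}$. The extensions are distinct polyominoes of widths between $2$ and $26$, so
$$\begin{aligned}
\sum_{\mathcal Q_{25}}z^{|Q|}G&\le\sum_{\mathcal Q_{25}\setminus\mathcal Q_1}z^{|Q|}\beta+C\sum_{\mathcal Q_{26}\setminus\mathcal Q_{25}}z^{|Q|}\\
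&=CZ+\sum_{\mathcal Q_{25}}z^{|Q|}(G-F)-S_2(\beta).
\end{aligned}$$
All these sums are finite. Indeed, using $f=C$ for every $Q$ gives $\sum_{\mathcal Q_{25}}z^{|Q|}G\le CZ$, and $F\le C+G$ by (i).

Cancelling the sum of $G$, we get
$$\sum_bh_b\psi(b)=\sum_{\mathcal Q_{25}}z^{|Q|}F\le CZ-g_2 .$$
Adding $\Phi_0$ to both sides proves the lemma. $\blacksquare$

## 6. Proof of Theorem 1

We apply Proposition 4 with $L=25$, $z=49/200$ and
$$\rho=\frac{11}{16},\qquad\eta=\frac49,\qquad X=0.75,\qquad Y=0.96 .$$
Solving the recurrence gives
$$V_j=\tfrac34\big(\tfrac32\big)^j+\tfrac14\big(-\tfrac12\big)^j,\qquad K_b=\tfrac{9(2b+1)}{32}\big(\tfrac32\big)^{b-1}+\tfrac{2b+3}{32}\big(-\tfrac12\big)^{b-1}.$$
Also $u_1=1.46$, and $u_b=V_{b+1}+0.144375\,V_{b-2}-\frac12$ for $b\ge2$. In particular, $\eta^bu_b$ is bounded.

We claim that for all $b\ge1$,
$$\eta^{b-1}u_bV_{b-1}\le1.46\,\psi_1(b),\qquad \eta^{b-1}u_bK_b\le1.46\,\psi_2(b).\tag{9}$$
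For $b\le4$, this follows from the exact values below.

| $b$ | 1 | 2 | 3 | 4 |
|---|---|---|---|---|
| $u_b$ | 1.46 | 2.144375 | 3.456875 | 5.44015625 |
| $V_{b-1}$ | 1 | 1 | 1.75 | 2.5 |
| $K_b$ | 1 | 2 | 4.5 | 8.5 |

For $b\ge5$, put $t=(3/2)^{b-1}$. The closed forms give
$$u_b\le1.7597\big(t-\tfrac14\big),\qquad V_{b-1}\le\tfrac34\big(t+\tfrac14\big),\qquad K_b\le\tfrac{9(2b+1)}{32}\big(t+\tfrac14\big).$$
Now (9) follows from $\eta^{b-1}t^2=1$ and the inequalities
$$1.7597\cdot\tfrac34<1.46\cdot0.904,\qquad 1.7597\cdot\tfrac9{32}<1.46\cdot0.339 .$$

We have $1.46\,\rho^2\eta<0.30671$. By (9) and Lemmas 6 and 7,
$$\sum_bT_bV_{b-1}\le0.30671\cdot2.441<0.749<X,$$
$$\sum_bT_bK_b\le0.30671\cdot3.117<0.957<Y.$$
Thus (2) holds, and Proposition 4 gives
$$\lambda\le\frac{200}{49}\Big(\frac{36}{11}\Big)^{1/25}=4.27986\ldots\qquad\blacksquare$$

**Remark.** The improvement does not depend on the last digits in (F2). Suppose we assume only $\lambda_{27}\le4.01$. The proof of Lemma 6, with $\mu=4.01$ and the same table, gives $Z<1.97$. Take $\rho=0.66$, which does not increase any $u_b$, so (9) still holds. The two sums in (2) are then below $0.738$ and $0.941$, and we obtain $\lambda<4.287$.

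## 7. Proof of Theorem 2

Let $L=W-2$ and $z=(1-1/W)/\lambda_W$. Since $I$ has no constant term, Lemma 5 gives $I(z)\le1-1/W$. Hence $\sum_{\mathcal Q_{W-1}}z^{|Q|}\le W$.

Extending members of $\mathcal Q_L$ by a single cell shows that $z\sum_bbh_b\le W$. Since $\lambda_W\le\lambda<5$ by [3, 12], we have $1/z<7$. As $z^b\le h_b$, it follows that
$$\sum_bb\,(h_b+z^b)\le14W.$$

Take $\rho=X=Y=1$ and $\eta=1/(28W)$. The $V_j$ are Fibonacci numbers, so $u_b\le2^b$ and $V_{b-1}\le K_b\le b\,2^{b-1}$. Both sums in (2) are therefore at most
$$\tfrac12\sum_b(4\eta)^b\,b\,(h_b+z^b)\le2\eta\cdot14W=1 .$$
Proposition 4 gives $\lambda\le z^{-1}(28W)^{1/(W-2)}$, as claimed. $\blacksquare$

## References

1. G. Aleksandrowicz, A. Asinowski, G. Barequet, R. Barequet, Formulae for polyominoes on twisted cylinders, *LATA 2014*, LNCS 8370, 76–87.
2. G. Barequet, G. Ben-Shachar, Counting polyominoes, revisited, *Algorithmica* 88 (2026), article 51; corrigendum and addendum, arXiv:2610.10632.
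3. G. Barequet, M. Moffie, A. Ribó, G. Rote, Counting polyominoes on twisted cylinders, *Integers* 6 (2006), #A22.
4. G. Barequet, G. Rote, M. Shalah, $\lambda>4$: an improved lower bound on the growth constant of polyominoes, *Commun. ACM* 59(7) (2016), 88–95.
5. G. Barequet, M. Shalah, Improved upper bounds on the growth constants of polyominoes and polycubes, *Algorithmica* 84 (2022).
6. V. Bui, A convolutional approach to bounding the number of polyominoes, arXiv:2511.00461.
7. M. Eden, A two-dimensional growth process, *Proc. Fourth Berkeley Symp. Math. Statist. Probab.*, vol. IV (1961), 223–239.
8. D. S. Hochbaum, W. Maass, Approximation schemes for covering and packing problems in image processing and VLSI, *J. ACM* 32 (1985), 130–136.
9. Y. Huang et al., Épi: towards a persistent, self-improving agent for autonomous research, arXiv:2610.24944.
10. I. Jensen, Counting polyominoes: a parallel implementation for cluster computing, *ICCS 2003*, LNCS 2659, 203–212.
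11. D. A. Klarner, Cell growth problems, *Canad. J. Math.* 19 (1967), 851–863.
12. D. A. Klarner, R. L. Rivest, A procedure for improving the upper bound for the number of $n$-ominoes, *Canad. J. Math.* 25 (1973), 585–602.
13. B. M. I. Rands, D. J. A. Welsh, Animals, trees and renewal sequences, *IMA J. Appl. Math.* 27 (1981), 1–17.
14. T. Shirakawa, S. Kase, R. Uehara, Counting polyominoes up to $n=72$, arXiv:2612.10477.
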